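\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\sss{\mathcal S}
\newcommand\bp{\mathfrak X}
\newcommand\dcut{\delta_\square}
\newcommand\cn[1]{\|#1\|_\square}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\op{o_{\mathrm p}}
\newcommand\one{\mathbf 1}
\newcommand\ff{\mathbf f}

\begin{document}
\title{Giant components and their large deviations,\\ with and without a limit kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as, Janson and Riordan found the size of the giant component in a
random graph with independent edges whose matrices of edge probabilities
converge in the cut metric to an irreducible kernel. We show that no
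convergence is needed. If the edge probabilities are at most $\eta\to0$, the
branching process formula holds as soon as every cut with two linear sides has
expected size much larger than $n/\log(1/\eta)$, and this order is best
possible. When these cuts have linear size and the expected degrees are
uniformly integrable, we find the exact exponential rates for the component
sizes, again without a limit. In particular, cut convergence to any irreducible
integrable kernel implies a large deviation principle with an explicit rate
function, which answers a question of the same authors. We also show that the
survival probability is H\"older continuous in the cut metric, with optimal
exponent $1/3$.
\end{abstract}

\section{Introduction and results}

Let $A_n=(a_{ij})$ be a symmetric non-negative $n$-by-$n$ matrix, and let
$G(A_n)$ be the random graph on $[n]$ in which each edge $ij$ appears
independently with probability $\min\{a_{ij}/n,1\}$. Write $C_j(G)$ for the
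order of the $j$th largest component of a graph $G$, or $0$ if there is none.
The main theorem of Bollob\'as, Janson and Riordan~\cite[Theorem 1.1]{cut} says
that if $A_n$ converges in the cut metric to an irreducible kernel $\ka$, then
$C_1(G(A_n))=\rho(\ka)n+\op(n)$ and $C_2(G(A_n))=\op(n)$, where $\rho(\ka)$ is
the survival probability of a branching process. They also proved that
deviations of order $n$ are exponentially unlikely~\cite[Theorem 1.4]{cut}.
They asked whether the large deviation principle known for $G(n,c/n)$ extends
to their setting, pointing out that this was unclear even for constant $\ka$.

Here we weaken the hypothesis of their theorem and sharpen its conclusion. We
replace convergence by an expansion condition of optimal order, and we
determine the exponential rates.

We first fix the terminology, mostly following~\cite{cut}. A \emph{kernel} on a
probability space $(\sss,\mu)$ is a symmetric integrable function
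$\ka:\sss^2\to[0,\infty)$. It is \emph{irreducible} if
$\int_{S\times S^c}\ka>0$ whenever $0<\mu(S)<1$. We write
$Tf(x)=T_\ka f(x)=\int\ka(x,y)f(y)\,d\mu(y)$ and $\ip fg=\int fg\,d\mu$, and
call $T1$ the \emph{marginal} of $\ka$. Functions are measurable, and null sets
are ignored. The \emph{cut norm} is
\[
 \cn W=\sup_{S,S'}\Bigl|\int_{S\times S'}W\Bigr|
 =\sup_{0\le f,g\le1}\bigl|\ip f{T_Wg}\bigr|,
\]
and $\dcut(\ka,\ka')$ is the infimum of $\cn{\ka-\ka'}$ over couplings of the
two underlying spaces. We regard $A_n$ as a kernel on $[n]$ with the uniform
measure.

In the branching process $\bp_\ka$ the root has a type drawn from $\mu$, and
the children of a particle of type $x$ form a Poisson process of intensity
$\ka(x,y)\,d\mu(y)$. Its survival probability is $\rho(\ka)=\int\rho_\ka$,
where $\rho_\ka(x)$ is the survival probability from a root of type $x$.
By~\cite[Theorems 6.1 and 6.2]{kernels}, $\rho_\ka$ is the largest solution of
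$f=1-e^{-Tf}$, and $\rho(\ka)=0$ if and only if $T$ has norm at most $1$ on
$L^2$.

For $g:\sss\to[0,1]$, let $\rho(\ka;g)$ be the survival probability of the
\emph{thinned} process, in which each particle of type $x$, including the root,
is kept with probability $g(x)$. Thus $\rho(\ka;g)=\rho(\ka^g)$, where $\ka^g$
is the kernel $\ka(x,y)\one[s\le g(x)]\one[t\le g(y)]$ on $\sss\times[0,1]$.
The facts just quoted give $\rho(\ka;g)=\int g\ph$, where $\ph$ is the largest
solution of
\begin{equation}\label{thin}
 \ph=1-e^{-T(g\ph)},
\end{equation}
and they show that
\begin{equation}\label{sub}
 \rho(\ka;g)=0\iff \ip{g\psi}{T(g\psi)}\le\int g\psi^2
 \quad\text{for all bounded }\psi\ge0.
\end{equation}
As usual, \emph{whp} means with probability tending to $1$.

\subsection{Main results}

Call $(A_n)$ \emph{diffuse} if there is a positive $\eta=\eta(n)\to0$ such that
the entries of $A_n$ exceeding $\eta n$ have sum $o(n^2)$. Given such an $\eta$
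and $0<\eps<1/2$, put
\[
 \beta_n(\eps)=\min_{\eps n\le|S|\le(1-\eps)n}\ \frac1n
 \sum_{i\in S,\,j\notin S}\min\{a_{ij}/n,\eta\}.
\]
Call the sequence \emph{well connected} if $\liminf_n\beta_n(\eps)>0$ for every
$\eps$. This property does not depend on the choice of $\eta$.

If $\dcut(A_n,\ka)\to0$ with $\ka$ irreducible, then $(A_n)$ is diffuse, has
uniformly integrable marginals, and is well connected. These three facts follow
from Lemmas 2.1, 2.2 and 2.13 of~\cite{cut}, respectively. So our first result
contains Theorems 1.1 and 1.4 of~\cite{cut}. It assumes nothing about the
degrees, not even that their average is bounded.

\begin{theorem}\label{th_giant}
Let $(A_n)$ be diffuse, with $\eta$ as above, and write $C_j=C_j(G(A_n))$.
\begin{enumerate}
\item[\textup{(a)}] We have $C_1+C_2\le\rho(A_n)n+\op(n)$.
\item[\textup{(b)}] If $\beta_n(\eps)\log(1/\eta)\to\infty$ for every $\eps$,
then $C_1=\rho(A_n)n+\op(n)$ and $C_2=\op(n)$.
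\item[\textup{(c)}] If $(A_n)$ is well connected, then for every $\eps>0$ there
is a $\gamma>0$ such that, for all large $n$,
\[
 \Pr\bigl(|C_1-\rho(A_n)n|\ge\eps n\ \text{ or }\ C_2\ge\eps n\bigr)\le e^{-\gamma n}.
\]
Here $\gamma$ depends only on $\eps$ and the function $\liminf_n\beta_n$.
\end{enumerate}
\end{theorem}

To describe the exact rates, let $\Delta$ be the set of sequences
$z_1\ge z_2\ge\dots\ge0$ with sum at most $1$. It is compact in the supremum
norm. Put $z(G)=(C_j(G)/n)_{j\ge1}\in\Delta$.

A \emph{profile} is a finite sequence $\ff=(f_0,f_1,\dots,f_r)$ of non-negative
functions on $\sss$ with sum $1$. It is \emph{admissible} if $\rho(\ka;f_0)=0$.
One should think of $f_0$ as the density of the vertices in small components,
and of $f_1,\dots,f_r$ as the densities of the large components. Let
$z(\ff)\in\Delta$ list $\int f_1,\dots,\int f_r$ in decreasing order, followed
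by zeros. With $\ell(u)=-\log(1-e^{-u})$ and $0\cdot\infty=0$, the \emph{cost}
of $\ff$ is
\begin{equation}\label{cost}
 J_\ka(\ff)=\sum_{j=0}^r\int f_j\log f_j+\sum_{0\le j<l\le r}\ip{f_j}{Tf_l}
 +\sum_{j=1}^r\int f_j\,\ell(Tf_j).
\end{equation}
For continuous $F:\Delta\to\mathbb R$, set
\[
 \Psi_F(\ka)=\sup\{F(z(\ff))-J_\ka(\ff):\ \ff\text{ admissible}\}.
\]

\begin{theorem}\label{th_laplace}
Let $(A_n)$ be diffuse and well connected, with uniformly integrable marginals.
Then for every continuous $F:\Delta\to\mathbb R$,
\[
 \frac1n\log\E\,e^{nF(z(G(A_n)))}=\Psi_F(A_n)+o(1).
\]
\end{theorem}

When there is a limit kernel, this becomes a large deviation principle. Let
\[
 \Gamma(f)=\int f\log\frac f{2\sinh(Tf/2)},\qquad
 \Gamma_0(f)=\int f\log\frac f{Tf},
\]
and for $z\in\Delta$ define
\begin{equation}\label{rate}
 I_\ka(z)=\inf\Bigl\{\tfrac12\ip1{T1}-\tfrac12\ip b{Tb}+\int b\log b
 +\Gamma_0(m)+\sum_{j\ge1}\Gamma(f_j)\Bigr\}.
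\end{equation}
The infimum is over non-negative functions $b,m,f_1,f_2,\dots$ with sum $1$
such that $\rho(\ka;b)=0$ and $\int f_j=z_j$ for all $j$. The function $m$
accounts for components that are large but of order $o(n)$.

\begin{theorem}\label{th_ldp}
Let $\ka$ be an irreducible kernel on $[0,1]$, and suppose that
$\dcut(A_n,\ka)\to0$. Then $z(G(A_n))$ satisfies the large deviation principle
on $\Delta$ with speed $n$ and rate function $I_\ka$. Consequently,
$C_1(G(A_n))/n$ satisfies the large deviation principle with rate function
$x\mapsto\inf\{I_\ka(z):z_1=x\}$.
\end{theorem}

The rate depends only on $\ka$. So whenever $A_n$ converges to a constant
$c>0$, it is the rate for $G(n,c/n)$. This covers, for example, percolation
with probability $c/d$ on $d$-regular graphs whose non-trivial eigenvalues are
$o(d)$ in absolute value, however slowly $d$ grows.

All these results rest on estimates for branching processes that are uniform
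over all kernels.

\begin{theorem}\label{th_bp}
For all kernels $\ka,\ka'$, all $k\ge1$ and all $0\le s\le1$,
\begin{align}
 |\rho(\ka)-\rho(\ka')|&\le\bigl(2\dcut(\ka,\ka')\bigr)^{1/3},\label{holder}\\
 \Pr(k\le|\bp_\ka|<\infty)&\le3/\sqrt k,\label{tail}\\
 \rho((1+s)\ka)-\rho(\ka)&\le2s^{1/3}.\label{scale}
\end{align}
The exponent in \eqref{holder} is best possible.
\end{theorem}

Continuity of $\rho$ in the cut metric, with no rate, is Theorem 1.9
of~\cite{cut}. It is proved there through random graphs, and a direct analytic
proof is left open. Our proof of \eqref{holder} is of that kind.

\subsection{Relationship to earlier work}

For $G(n,c/n)$, the large deviation principle for $C_1$ is due to
O'Connell~\cite{OC}. Further results on large components were obtained by
Puhalskii~\cite{Puh}, by Biskup, Chayes and Smith~\cite{BCS}, and by Andreis,
K\"onig and Patterson~\cite{AKP}. The result closest to Theorem~\ref{th_ldp} is
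that of Andreis, K\"onig, Langhammer and Patterson~\cite[Theorem 1.1]{AKLP}.
They take $a_{ij}=\ka_n(x_i,x_j)$, where the types $x_i$ lie in a compact
metric space and the $\ka_n$ converge uniformly to a continuous irreducible
kernel. Up to quadratic terms, $\Gamma$ and $\Gamma_0$ are the macroscopic and
mesoscopic parts of their rate function. Their theorem also records types and
small components, which ours does not. On the other hand, it does not apply to
unbounded kernels, to percolation on quasi-random graphs, or to sequences
without a limit.

Theorem~\ref{th_giant} is related to work on percolation on expanders, begun by
Alon, Benjamini and Stacey~\cite{ABS}. Alimohammadi, Borgs and
Saberi~\cite{AlBS} find the size of the giant, away from the critical point, in
locally convergent graphs of bounded average degree whose linear sets expand.
Diskin, Erde, Kang and Krivelevich~\cite{DEKK} treat regular graphs of growing
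degree; see also~\cite{DK}. In that case they need much less expansion, roughly
$\beta_n$ a large multiple of $\eta$. We show below that for general matrices
the right order is $1/\log(1/\eta)$. For recent work on the location of the
threshold in general finite graphs, see Christoph, Morawski and
Wigderson~\cite{CMW}.

A simple sequence covered by Theorems~\ref{th_giant} and~\ref{th_laplace} but
not by~\cite{cut} is obtained by dividing $[n]$ into blocks of size $d$, where
$d\to\infty$ and $d=o(n)$, with edge probability $2/d$ inside blocks and $1/n$
between them. No subsequence converges in $\dcut$: for every $q$, a limit would
have mass at least $2$ on sets of measure $1/q$, up to an arbitrarily small
error.

\subsection{Sharpness of the hypotheses}

The order $1/\log(1/\eta)$ in Theorem~\ref{th_giant}(b) cannot be improved. Let
$N,m\to\infty$ at arbitrary rates, and put $L=\lceil2\log_2m\rceil$. Take a
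cubic expander with $N$ nodes and subdivide each edge with $L$ new nodes.
Replace each old node by a set of $Lm$ vertices, with edge probability $2/(Lm)$
inside it, and each new node by a set of $m$ vertices. Between the sets of two
adjacent nodes, of sizes $s$ and $t$, use edge probability
$1/(4\max\{s,t\})$. Then $n=5NLm/2$, we may take $\eta=1/(4m)$, and the large
sets keep $\rho(A_n)$ bounded away from $0$.

The expected number of paths crossing a given subdivided edge is at most
$m\sum_{j\ge L-1}2^{-j}\le4/m$. So only $\op(N)$ of these edges are crossed,
and $C_1=\op(n)$. Now let $\eps n\le|S|\le(1-\eps)n$, and select each node
independently with probability equal to the density of $S$ in its set. The
expected number of edges of $G(A_n)$ leaving $S$ is at least $m/4$ times the
expected edge boundary of the selection. Whp the selected nodes represent
between $\eps n/2$ and $(1-\eps/2)n$ vertices, and then this boundary is
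$\Omega(\eps N)$ by expansion. Hence
$\beta_n(\eps)=\Omega(\eps/\log(1/\eta))$. We do not know whether a large
constant could replace $\infty$ in (b).

The other hypotheses cannot be omitted either. Percolation with probability
$2/5$ on a cubic expander is not diffuse; it has no giant, although
$\rho(A_n)$ is a positive constant. If all $a_{ij}\le\eta n$ and
$\beta_n(\eps)\to0$, then $C_1\le(1-\eps)n$ with probability $e^{-o(n)}$, so
the conclusion of (c) fails when $\rho(A_n)\ge1-\eps/2$. Finally, join
$\lfloor\sqrt n\rfloor$ vertices by a path of probability $1$, and join each of
them to each remaining vertex with probability $n^{-1/2}$. This sequence is
diffuse and well connected, and $C_2\le1$. Yet the profile $(0,1/2,1/2)$ has
bounded cost. So in Theorem~\ref{th_laplace} uniform integrability cannot be
weakened to bounded average degree.

\medskip
Section~\ref{sec_giant} contains the proofs of Theorems~\ref{th_giant}
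and~\ref{th_bp}, and Section~\ref{sec_ldp} those of
Theorems~\ref{th_laplace} and~\ref{th_ldp}.

\section{Proofs of Theorems~\ref{th_giant} and~\ref{th_bp}}\label{sec_giant}

As in~\cite{cut}, we count the vertices in small components and then join the
large ones by sprinkling. With no limit object available, both steps need
uniform bounds. The first is Theorem~\ref{th_bp}, which we deduce in
Subsection~\ref{ss_fix} from a single inequality. The second is
Lemma~\ref{l_link}, which bounds the probability that two sets are disconnected
in terms of the minimum cut between them.

\subsection{Perturbing the fixed point equation}\label{ss_fix}

We begin with the familiar fact that the dual process is not supercritical;
compare~\cite[Section 6]{kernels}.

\begin{lemma}\label{l_dual}
If $\ph$ is the largest solution of \eqref{thin}, then $\rho(\ka;g(1-\ph))=0$.
\end{lemma}
\begin{proof}
If $\psi$ solves \eqref{thin} with $g(1-\ph)$ in place of $g$, then
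$\ph+(1-\ph)\psi$ solves \eqref{thin}. By maximality, $(1-\ph)\psi=0$.
\end{proof}

\begin{lemma}\label{l_key}
Suppose that $0\le f<1$ and $-\log(1-f)\le Tf+h$, where $h\ge0$ is integrable.
Then $w=(f-\rho_\ka)_+$ satisfies $(\int w)^3\le2\ip hw$.
\end{lemma}
\begin{proof}
Put $b=1-\rho_\ka=e^{-T\rho_\ka}$ and write $w=b\psi$, so that $0\le\psi<1$.
Where $w>0$ we have $1-f=b(1-\psi)$, and hence
\[
 \psi+\psi^2/2\le-\log(1-\psi)\le T(f-\rho_\ka)+h\le Tw+h.
\]
Multiply by $w$ and integrate. Lemma~\ref{l_dual} and \eqref{sub} give
$\ip w{Tw}\le\int b\psi^2$, so $\int b\psi^3\le2\ip hw$. Finally,
$(\int w)^3\le\int w^3\le\int b\psi^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_bp}]
For \eqref{holder}, realize both kernels on one space by a coupling; this does
not affect $\rho$. Apply Lemma~\ref{l_key} with $f=\rho_{\ka'}$ and
$h=(T_{\ka'}f-T_\ka f)_+$. Since
\[
 \ip hw=\ip{w\one[h>0]}{T_{\ka'-\ka}f}\le\cn{\ka'-\ka},
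\]
we get $\rho(\ka')-\rho(\ka)\le(2\cn{\ka'-\ka})^{1/3}$. Now exchange the
kernels and optimize over couplings.

For \eqref{tail} we use a ghost field, as in percolation theory~\cite{AB}. Let
$f(x)$ be the expectation of $1-e^{-|\bp_\ka|/k}$ when the root has type $x$.
Then $f\ge\rho_\ka$ and $-\log(1-f)=Tf+1/k$, so Lemma~\ref{l_key} gives
$\int w\le\sqrt{2/k}$. On the other hand,
$\int w\ge(1-e^{-1})\Pr(k\le|\bp_\ka|<\infty)$.

For \eqref{scale}, let $g=\rho_{(1+s)\ka}$, $v=Tg$ and $f=1-e^{-v}$. Then
$0\le g-f\le sve^{-v}$. The lemma applies with $h=T(g-f)$, and $w\le g$, so
$\ip hw\le\ip{g-f}v\le s\int v^2e^{-v}\le s$. Hence
$\int g-\rho(\ka)\le s/e+(2s)^{1/3}\le2s^{1/3}$.

It remains to show that the exponent is optimal. Let $t>0$ be small and let
$D\subset[0,1]$ have measure $t^3$. Put $\psi=1/t$ on $D$ and $\psi=1$
elsewhere, and let $c=\int\psi^2=1+t-t^3$. The kernel
$\ka(x,y)=\psi(x)\psi(y)/c$ has norm $1$, so $\rho(\ka)=0$. Let
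$\ka'=\ka+2t^{-3}\one_{D\times D}$, so that $\dcut(\ka,\ka')\le2t^3$.
Comparison with a Poisson process of mean offspring $2$ gives
$\rho_{\ka'}\ge1/2$ on $D$. Off $D$ the function $\rho_{\ka'}$ is a constant
$y$, and if $y\le1/2$ then
\[
 y+y^2\ge-\log(1-y)\ge\frac{(1-t^3)y+t^2/2}c\ge(1-t)y+\frac{t^2}4.
\]
Thus $y\ge t/5$, and $\rho(\ka')\ge t/5$.
\end{proof}

\subsection{Passing to a Poisson multigraph}\label{ss_po}

Let $\La=(\la_{ij})$ be a symmetric non-negative matrix with zero diagonal. We
write $G_\La$ for the multigraph with independent Poisson$(\la_{ij})$ edge
multiplicities, and put $\la(X,Y)=\sum_{i\in X,j\in Y}\la_{ij}$. In expressions
such as $\rho(\La)$ we identify $\La$ with the kernel $(n\la_{ij})$ on $[n]$,
for which $Tf(i)=\sum_j\la_{ij}f(j)$.

We shall twice use the Mecke identity: for distinct pairs $e_1,\dots,e_s$ with
multiplicities $N_{e_t}$, and any non-negative function $g$,
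\begin{equation}\label{mecke}
 \la_{e_1}\cdots\la_{e_s}\,\E g(G_\La)
 =\E\bigl[N_{e_1}\cdots N_{e_s}\,g(G_\La-e_1-\dots-e_s)\bigr].
\end{equation}
Here one copy of each $e_t$ is removed. The identity is immediate from the
formula for Poisson probabilities.

Given a diffuse sequence, set $\la_{ij}=-\log(1-\min\{a_{ij}/n,\eta\})$ for
$i\ne j$. Ignoring loops and multiplicities, we may write
\begin{equation}\label{GH}
 G(A_n)=G_\La\cup H,
\end{equation}
where $H$ is independent of $G_\La$, has independent edges, and satisfies
$\E e(H)=o(n)$. By the Chernoff bound, for each fixed $\eps>0$,
\begin{equation}\label{Hsmall}
 n^{-1}\log\Pr(e(H)\ge\eps n)\to-\infty.
\end{equation}
Truncating $A_n$ at $\eta n$ and deleting its diagonal changes it by $o(1)$ in
$L^1$. Passing from the result to $(n\la_{ij})$ multiplies each entry by a
factor in $[1,1+\eta]$, for large $n$. So \eqref{holder} and \eqref{scale} give
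$\rho(\La)=\rho(A_n)+o(1)$.

\subsection{Small components}

Let $N_{\ge k}(G)$ count the vertices in components of order at least $k$.

\begin{lemma}\label{l_small}
For every $\La$ and $k$, the variable $N=N_{\ge k}(G_\La)$ satisfies
\[
 |\E N/n-\rho(\La)|\le3/\sqrt k+k^2\max\la_{ij}.
\]
If $M$ is a median of $N$, then $\Pr(|N-M|\ge t)\le4e^{-t^2/(16k^2n)}$ for
$t>0$. In particular, $|\E N-M|=O(k\sqrt n)$.
\end{lemma}
\begin{proof}
Generate the branching process from a root of type $v$ one particle at a time.
A particle of type $i$ is active for one unit of time, during which it bears
children of type $j$ at rate $\la_{ij}$. Stop when there are $k$ particles or
none is left to activate. Until then, births of a type already seen occur at
rate at most $k\max\la_{ij}$, and at most $k$ units of time elapse. Before the
first such birth, the process can be coupled to agree with the exploration of
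the component of $v$ in $G_\La$. So the two probabilities of reaching size $k$
differ by at most $k^2\max\la_{ij}$. Average over $v$ and use \eqref{tail}.

The second statement is Talagrand's inequality~\cite[Theorem 2.29]{JLR},
applied as in the proof of~\cite[Theorem 1.4]{cut}. Indeed, one edge changes
$N$ by at most $2k$, and any lower bound on $N$ is certified by the edges of a
spanning forest.
\end{proof}

\subsection{Joining two sets}

The next lemma takes the place of~\cite[Lemma 2.14]{cut}. For other connection
estimates in weighted graphs, under isoperimetric hypotheses, see~\cite{HST}.

\begin{lemma}\label{l_link}
Let $X,Y\subset[n]$ be disjoint, and suppose that $\la(S,S^c)\ge\beta n>0$
whenever $X\subset S\subset Y^c$. Then the probability that $G_\La$ has no
$X$--$Y$ path is at most $\exp(-\frac n2e^{-4/\beta})$.
\end{lemma}
\begin{proof}
Let $D$ be the event that there is no such path. Let $K_X$ and $K_Y$ be the
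unions of the components meeting $X$ and $Y$, respectively. Put
\[
 h(v)=\Pr(v\in K_X\mid D),\qquad
 \zeta(v)=\sum_u\la_{uv}\Pr(u\in K_X,\,v\in K_Y\mid D),
\]
and $\zeta=\sum_v\zeta(v)$.

Fix $v$. By \eqref{mecke}, the sum
$\sum_u\la_{uv}\Pr(D,\,u\in K_X,\,v\notin K_X\cup K_Y)$ is the expected number
of edges $e=uv$ such that the event in brackets holds in $G_\La-e$. If there is
such an edge, then $D$ holds in $G_\La$ and $v\in K_X$. Moreover, every path
from $v$ to $X$ then starts with $e$, so $e$ is unique. The sum is therefore at
most $h(v)\Pr(D)$. Since $h(u)-h(v)\le\Pr(u\in K_X,\,v\notin K_X\mid D)$, we
obtain
\[
 \sum_u\la_{uv}\bigl(h(u)-h(v)\bigr)_+\le h(v)+\zeta(v).
\]
Let $a=1/(e^{2/\beta}-1)$ and $y=\log(h+a)$. Dividing by $h(v)+a$ and summing
over $v$ gives
\[
 \sum_{u,v}\la_{uv}\bigl(y(u)-y(v)\bigr)_+\le n+\zeta/a.
\]
The left side equals $\int\la(\{y>t\},\{y\le t\})\,dt$. As $h=1$ on $X$ and
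$h=0$ on $Y$, this is at least $\beta n\log(1+1/a)=2n$. Hence
$\zeta\ge an\ge ne^{-2/\beta}$.

Let $p(t)$ be the probability of $D$ for $G_{t\La}$. An added edge destroys $D$
exactly when it joins $K_X$ to $K_Y$, so $-tp'(t)/p(t)$ is the value of $\zeta$
for $t\La$. Thus $-(\log p)'\ge ne^{-4/\beta}$ on $[1/2,1]$, and the result
follows by integration.
\end{proof}

We also use the following observation. Suppose that a set of more than $3t$
elements is divided into blocks, and each block misses more than $3t$ of the
elements. Then
\begin{equation}\label{blocks}
 \text{the blocks can be grouped into two sets, each of size at least }t.
\end{equation}
For the first set, take a block of size at least $t$ if there is one, and
otherwise a minimal union of blocks of size at least $t$.

\begin{proof}[Proof of Theorem~\ref{th_giant}]
By \eqref{GH} we have $C_1+C_2\le N_{\ge k}(G_\La)+2k(e(H)+1)$. Take $k$ to be
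a large constant. Lemma~\ref{l_small} and \eqref{Hsmall} show that
$C_1+C_2\le(\rho(\La)+\eps)n$ except with exponentially small probability. This
proves (a), and reduces (b) and (c) to a lower bound on $C_1$.

Fix $0<\eps<1/2$ and $s=(\eps/2)^3$. Write $G_\La=G_1\cup G_2$, where $G_1$ and
$G_2$ are independent, with intensities $\La/(1+s)$ and
$s\La/(1+s)\ge s\La/2$. Let $L$ be the set of vertices in components of $G_1$
of order at least $k$. There are at most $2^{n/k}$ ways to divide these
components into two groups. By \eqref{blocks} and Lemma~\ref{l_link} applied to
$G_2$,
\begin{equation}\label{sprinkle}
 \Pr(C_1<|L|-3\eps n)\le2^{n/k}\exp\Bigl(-\frac n2e^{-8/(s\beta_n(\eps))}\Bigr).
\end{equation}
Also, $\rho(\La/(1+s))\ge\rho(\La)-\eps$ by \eqref{scale}.

In case (c), let $k$ be a large constant. Then the bound in \eqref{sprinkle} is
exponentially small, and by Lemma~\ref{l_small} so is the probability that
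$|L|<(\rho(\La)-2\eps)n$.

In case (b), we may assume that $\eta\ge1/n$. Indeed, for the other values of
$n$ the truncated kernel is bounded by $1$, so $\rho(A_n)=o(1)$ along them.
Take $k=\lceil\eta^{-1/3}\rceil$. Lemma~\ref{l_small} gives
$|L|\ge(\rho(\La)-2\eps)n$ whp. By hypothesis
$e^{-8/(s\beta_n(\eps))}=\eta^{o(1)}$, so the bound in \eqref{sprinkle} tends
to $0$. As $\eps$ is arbitrary, the proof is complete.
\end{proof}

\section{Proofs of Theorems~\ref{th_laplace} and~\ref{th_ldp}}\label{sec_ldp}

The three sums in \eqref{cost} correspond to choosing a partition of the
vertices, forbidding edges between its classes, and connecting the classes
other than the first. Subsection~\ref{ss_prof} shows that $\Psi_F$ is
insensitive to small errors, and Subsection~\ref{ss_few} explains the third
sum. For the upper bound, the main point is that the vertices in small
components form a nearly subcritical set even after an exponential change of
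measure. For the lower bound, it is that each class can be connected at
negligible extra cost without damaging the others.

Throughout, $F$ is fixed and $\omega$ is its modulus of continuity. We often
use uniform integrability in this form: if $|\psi|\le1$ and $\|\psi\|_1\to0$,
then $\|T\psi\|_1\le\ip{|\psi|}{T1}\to0$.

\subsection{Operations on profiles}\label{ss_prof}

\begin{lemma}\label{l_ops}
Let $\ff$ be a profile.
\begin{enumerate}
\item[\textup{(i)}] One can split off from $f_0$ a new part of integral
$\rho(\ka;f_0)$ so as to obtain an admissible profile of the same cost.
\item[\textup{(ii)}] Replacing two of $f_1,\dots,f_r$ by their sum does not
increase the cost.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $\ph$ be the largest solution of \eqref{thin} with $g=f_0$, and
split off $f_0\ph$. The result is admissible by Lemma~\ref{l_dual}. The first
sum in \eqref{cost} changes by $\int f_0(\ph\log\ph+(1-\ph)\log(1-\ph))$. The
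second changes by $-\int f_0(1-\ph)\log(1-\ph)$, and the third by
$-\int f_0\ph\log\ph$. These changes cancel.

For (ii), use $(1-e^{-u})e^{u/2}=2\sinh(u/2)$ to rewrite the cost as
\begin{equation}\label{cost2}
 J_\ka(\ff)=\tfrac12\ip1{T1}-\tfrac12\ip{f_0}{Tf_0}+\int f_0\log f_0
 +\sum_{j\ge1}\Gamma(f_j).
\end{equation}
The log-sum inequality and the superadditivity of $\sinh$ show that $\Gamma$ is
subadditive.
\end{proof}

Applying (i) with $f_0=1$ gives $\Psi_F\ge\min F$, while (ii) gives
$\Psi_F\le\max F+\log2$. Given $\eps>0$, we may repeatedly merge two parts
other than $f_0$ that have integrals less than $\eps$, until at most one such
part remains. We call this \emph{$\eps$-merging}. It changes $z(\ff)$ by at
most $2\eps$. After adding zero parts, it leaves exactly
$r=\lfloor1/\eps\rfloor+1$ parts besides $f_0$.

For $\tau>0$, let $\ell_\tau(u)=\ell(\max\{u,\tau\})$. This function is
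$(1/\tau)$-Lipschitz. Define $J^\tau_\ka\le J_\ka$ by using $\ell_\tau$ in
\eqref{cost}.

\begin{lemma}\label{l_repair}
Let $\ka_n$ be kernels with uniformly integrable marginals. Let $r$ be fixed,
let $\tau=\tau(n)\to0$, and let $\ff=(f_0,\dots,f_r)$ be profiles, depending on
$n$, with $\rho(\ka_n;f_0)\to0$. Then
\[
 F(z(\ff))-J^\tau_{\ka_n}(\ff)\le\Psi_F(\ka_n)+o(1).
\]
\end{lemma}
\begin{proof}
We may assume that $J^\tau_{\ka_n}(\ff)\le\max F-\min F$. The first sum in
\eqref{cost} is at least $-\log(r+1)$, and the other terms are non-negative. So
for $j\ge1$,
\begin{equation}\label{lowdeg}
 \int f_j\one[Tf_j\le4\tau]=O(1/\ell(4\tau))=o(1).
\end{equation}

For $j\ge1$, let $g_j$ maximize $\frac12\ip g{Tg}-\tau\int g$ subject to
$0\le g\le f_j$. A maximizer exists because the constraint set is weak-$*$
compact and the functional is continuous on it; to see the latter, approximate
$\ka_n$ in $L^1$ by finite sums of products. We have $Tg_j\ge\tau$ wherever
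$g_j>0$, since otherwise a slight decrease of $g_j$ would increase the
functional. Put $w_j=f_j-g_j$. Comparing $g_j$ with $f_j$ gives
\begin{equation}\label{core}
 \ip{w_j}{Tg_j}+\tfrac12\ip{w_j}{Tw_j}\le\tau\int w_j.
\end{equation}
Hence $\ip{w_j}{Tf_j}\le2\tau\int w_j$, so at least half of the integral of
$w_j$ comes from $\{Tf_j\le4\tau\}$. By \eqref{lowdeg}, $\int w_j=o(1)$.

Let $g_0=f_0+\sum_{j\ge1}w_j$, and compare $J_{\ka_n}(g_0,\dots,g_r)$ with
$J^\tau_{\ka_n}(\ff)$. The first sum changes by $o(1)$. The second, which
equals $\frac12\ip1{T1}-\frac12\sum_{j\ge0}\ip{f_j}{Tf_j}$, increases by at
most $\tau$, by \eqref{core}. For the third, \eqref{core} gives
\[
 \int g_j\ell(Tg_j)\le\int f_j\ell_\tau(Tf_j)+\frac{\ip{g_j}{Tw_j}}\tau
 \le\int f_j\ell_\tau(Tf_j)+\int w_j.
\]
Finally, $\|\ka_n^{g_0}-\ka_n^{f_0}\|_1\le2\ip{g_0-f_0}{T1}\to0$, so
$\rho(\ka_n;g_0)\to0$ by \eqref{holder}. Lemma~\ref{l_ops}(i) now yields an
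admissible profile of cost at most $J^\tau_{\ka_n}(\ff)+o(1)$ whose $z$-value
is within $o(1)$ of $z(\ff)$.
\end{proof}

\begin{lemma}\label{l_cont}
If $\ka_n$ and $\ka_n'$ have uniformly integrable marginals and
$\cn{\ka_n-\ka_n'}\to0$, then $\Psi_F(\ka_n)-\Psi_F(\ka_n')\to0$.
\end{lemma}
\begin{proof}
By $\eps$-merging, there are profiles $\ff$ admissible for $\ka_n$, with $r$
fixed, such that
\begin{equation}\label{nearopt}
 F(z(\ff))-J_{\ka_n}(\ff)\ge\Psi_F(\ka_n)-\eps-\omega(2\eps).
\end{equation}
Thinning does not increase the cut norm, so $\rho(\ka_n';f_0)\to0$ by
\eqref{holder}. Also,
$\|T_{\ka_n}f_j-T_{\ka_n'}f_j\|_1\le2\cn{\ka_n-\ka_n'}$. So
$J^\tau_{\ka_n'}(\ff)\le J_{\ka_n}(\ff)+o(1)$ if $\tau\to0$ slowly enough.
Apply Lemma~\ref{l_repair} to $\ka_n'$, let $\eps\to0$, and use symmetry.
\end{proof}

\subsection{Subgraphs with few components}\label{ss_few}

Until the end of Subsection~\ref{ss_low} we assume the hypotheses of
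Theorem~\ref{th_laplace}. By letting $\eta$ tend to $0$ more slowly, we may
assume that only $o(n)$ entries exceed $\eta n$. Let $Z$ be the set of the
$o(n)$ rows containing them. We modify the decomposition \eqref{GH} by setting
the rows and columns of $\La$ indexed by $Z$ to zero, and putting all edges
that meet $Z$ into $H$.

By uniform integrability we still have $\E e(H)=o(n)$, and $(n\la_{ij})$ is
within $o(1)$ of $A_n$ in $L^1$. So $\La$ is well connected and has uniformly
integrable marginals, and $\Psi_F(\La)=\Psi_F(A_n)+o(1)$ by
Lemma~\ref{l_cont}. From now on $T$ and $J$ refer to $\La$, and $\eta$ denotes
an upper bound on the $\la_{ij}$ with $1/n\le\eta\to0$.

\begin{lemma}\label{l_few}
Let $R\subset S\subset[n]$, and put
$p=\exp\bigl(-\sum_{i\in S\setminus R}\ell(\la(i,S))\bigr)$.
\begin{enumerate}
\item[\textup{(i)}] The probability that every component of $G_\La[S]$ meets
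$R$ is at most $p$.
\item[\textup{(ii)}] Suppose that $|R|=o(n)$ and that $\la(i,S)\ge\sqrt\eta$
for all $i\in S\setminus R$. Then with probability at least $e^{-o(n)}p$, the
graph $G_\La[S]$ has at most $|R|+6\eta^{1/4}n$ components.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the standard comparison with a directed model; see
McDiarmid~\cite{McD}. For each ordered pair $(i,j)$ in $S$, independently place
a Poisson$(\la_{ij})$ number of arcs from $i$ to $j$. For any fixed
$R'\subset S$, the set of vertices that can reach $R'$ has the same law in this
digraph as in $G_\La[S]$. Indeed, an exploration from $R'$ tests each pair in
at most one direction. Now $p$ is the probability that every vertex of
$S\setminus R$ has an outgoing arc, which proves (i).

For (ii), condition on that event and choose one outgoing arc uniformly at each
$i\in S\setminus R$. The choices are independent, and the arc at $i$ leads to
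$j$ with probability $\la_{ij}/\la(i,S)\le\sqrt\eta$. So a given vertex lies on
a chosen cycle of length at most $m=\lceil\eta^{-1/4}\rceil$ with probability
at most $m\sqrt\eta$. The chosen cycles are disjoint, so their expected number
is at most $nm\sqrt\eta+n/m\le3\eta^{1/4}n$.

Add one vertex of each cycle to $R$. By Markov's inequality, with unconditional
probability at least $p/2$ there is a set $R'$ of size at most
$|R|+6\eta^{1/4}n$ that every vertex can reach. There are $e^{o(n)}$ candidates
for $R'$, so some fixed one works with probability at least $e^{-o(n)}p$. Now
return to $G_\La[S]$.
\end{proof}

\subsection{The upper bound}

Write $G=G_\La\cup H$. Fix $\eps>0$, and obtain $z^\eps(G)$ from $z(G)$ by
replacing the entries less than $\eps$ by $0$. Put
$\Theta(G)=e^{nF(z^\eps(G))}$. Let $B_k$ be the set of vertices in components
of $G$ of order at most $k$.

\begin{lemma}\label{l_switch}
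For fixed $k$ and $\theta>0$, and all large $n$,
\[
 \E\bigl[\Theta(G);\ \rho(\La;\one_{B_k})\ge\theta\bigr]\le\tfrac12\E\Theta(G).
\]
\end{lemma}
\begin{proof}
Fix a large integer $s$. Let $M(G)$ be the sum of
$\la_{v_0v_1}\cdots\la_{v_{s-1}v_s}$ over all sequences $v_0,\dots,v_s$ of
vertices of $B_k$ lying in distinct components. Adding the path $v_0\cdots v_s$
creates a component of order at most $(s+1)k<\eps n$, and so does not change
$\Theta$. In the new graph the path consists of bridges, so it is determined by
its ends. In any graph there are at most $(s+1)kn$ choices for these ends.
Hence \eqref{mecke}, applied conditionally on $H$, gives
\begin{equation}\label{Mup}
 \E[\Theta(G)M(G)]\le(s+1)kn\,\E\Theta(G).
\end{equation}

Now fix $G$ with $\rho(\La;\one_{B_k})\ge\theta$. We show that $M(G)$ grows
exponentially in $s$. Let $\ph$ be the largest solution of \eqref{thin} for
$g=\one_{B_k}$, redefined to be $0$ off $B_k$. Then $\sum_i\ph_i\ge\theta n$.
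On the support of $\ph$, put $u_i=\sum_j\la_{ij}\ph_j=-\log(1-\ph_i)$.
Comparing power series gives $u_i/\ph_i\ge e^{\ph_i/2}$.

The Markov chain on this support with transition probabilities
$\la_{ij}\ph_j/u_i$ is reversible with respect to $\pi_i=\ph_iu_i/\Pi$, where
$\Pi=\sum\ph_iu_i\ge\sum\ph_i^2\ge\theta^2n$. Let $v_0,\dots,v_s$ be a
stationary trajectory, and call it \emph{good} if it visits $s+1$ distinct
components. The probability of a given trajectory is
\[
 \frac{\ph_{v_0}\ph_{v_s}}\Pi\prod_{t=1}^s\la_{v_{t-1}v_t}
 \prod_{t=1}^{s-1}\frac{\ph_{v_t}}{u_{v_t}}.
\]
So $M(G)\ge\Pi\,\E[e^{Y/2};\text{ good}]$, where $Y=\sum_{t=1}^{s-1}\ph_{v_t}$.

A step from $i$ enters a component already visited with probability at most
$sk\eta/u_i$, and $\sum\pi_i/u_i\le\theta^{-2}$. So the trajectory is good with
probability at least $1-s^2k\eta/\theta^2\ge1-\theta/2$. Since $\ph_iu_i$ is an
increasing function of $\ph_i$, Chebyshev's sum inequality gives
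$\sum\pi_i\ph_i\ge\theta$. Hence $\E[Y;\text{ good}]\ge(s-1)\theta/2$, and
Jensen's inequality applied to $Y\one[\text{good}]$ yields
\[
 M(G)\ge\theta^2n\bigl(e^{(s-1)\theta/4}-1\bigr).
\]
For large $s$ this exceeds $2(s+1)kn$, and the lemma follows from \eqref{Mup}.
\end{proof}

To sum over partitions we use a low-complexity argument of the kind that
underlies mean-field approximations; see Chatterjee and Dembo~\cite{CD} and
Basak and Mukherjee~\cite{BM}. The net comes from Maurey's sampling method.

\begin{lemma}\label{l_net}
There is a set of $e^{o(n)}$ functions on $[n]$ such that, for every
$g:[n]\to[0,1]$, some member $\widehat g$ of the set satisfies
$\|Tg-\widehat g\|_1=O(\eta^{1/4})$, uniformly in $g$.
\end{lemma}
\begin{proof}
Take the functions $\eta^{-1/2}T\one_Y$ with $|Y|\le3\sqrt\eta\,n$. Given $g$,
include each $j$ in $Y$ independently with probability $\sqrt\eta\,g(j)$. Then
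$\eta^{-1/2}T\one_Y(i)$ has mean $Tg(i)$ and variance at most
$\sqrt\eta\,T1(i)$. So the expected $L^1$ error is $O(\eta^{1/4})$. By Markov's
inequality, with positive probability both $|Y|$ and the error are at most
three times their means.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{th_laplace}]
Let $k\to\infty$ slowly enough. By Lemma~\ref{l_switch} and \eqref{Hsmall}, at
least a third of $\E\Theta(G)$ comes from outcomes with
$\rho(\La;\one_{B_k})\le1/k$ and $e(H)\le n/k$.

For such an outcome, put $S_0=B_k$ and $\eps$-merge the other components into
sets $S_1,\dots,S_r$. We view the partition $\sigma=(S_0,\dots,S_r)$ as a
profile of indicator functions. Then $z(\sigma)$ is within $2\eps$ of
$z^\eps(G)$. No edge of $G_\La$ joins different classes, and some set $R$ of at
most $2n/k$ vertices meets every component of $G_\La$ outside $S_0$.

Let $\tau\to0$ so slowly that $\ell(\tau)/k\to0$ and $\eta^{1/4}/\tau\to0$. For
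fixed $\sigma$ and $R$, Lemma~\ref{l_few}(i) shows that $G_\La$ has the two
properties just stated with probability at most
$\exp(-nJ^\tau(\sigma)+|R|\ell(\tau))$. There are $e^{o(n)}$ choices for $R$,
so
\begin{equation}\label{sumsigma}
 \E\Theta(G)\le e^{n\omega(2\eps)+o(n)}\sum_\sigma e^{n(F(z(\sigma))-J^\tau(\sigma))},
\end{equation}
where the sum is over partitions with $\rho(\La;\one_{S_0})\le1/k$.

For $g:[n]\to[0,1]$, define $\ph_0^g=1$ and
$\ph_{t+1}^g=1-\exp(-T(g\ph_t^g))$. Then $\int g\ph_m^g$ is the probability
that the thinned process reaches generation $m$. By \eqref{tail},
\begin{equation}\label{gen}
 \rho(\La;g)\le\int g\ph_m^g\le\rho(\La;g)+3/\sqrt m.
\end{equation}
Write $\ph_t^\sigma$ for $\ph_t^g$ with $g=\one_{S_0}$. Fix $m$, and sort the
partitions in \eqref{sumsigma} into cells according to the sizes $|S_j|$, the
integer $\lfloor nJ^\tau(\sigma)\rfloor$, and the functions $\widehat g$ for
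$g=\one_{S_j}$, $0\le j\le r$, and $g=\one_{S_0}\ph_t^\sigma$, $t<m$. There are
$e^{o(n)}$ cells. Let $\mathcal C$ be a cell making the largest contribution to
\eqref{sumsigma}, and let the profile $\ff$ be the average of its members. Then
$z(\ff)=z(\sigma)$ for $\sigma\in\mathcal C$.

Uniformly over $\sigma\in\mathcal C$ we have
$\|T\one_{S_j}-Tf_j\|_1=O(\eta^{1/4})$, so
\[
 J^\tau(\sigma)=\sum_{j<l}\ip{\one_{S_j}}{Tf_l}
 +\sum_{j\ge1}\ip{\one_{S_j}}{\ell_\tau(Tf_j)}+o(1).
\]
The left side varies by at most $1/n$ over $\mathcal C$. Averaging therefore
gives $J^\tau(\sigma)=J^\tau(\ff)-\sum_j\int f_j\log f_j+o(1)$. Subadditivity
of entropy gives $\log|\mathcal C|\le-n\sum_j\int f_j\log f_j$. Hence
\begin{equation}\label{up}
 n^{-1}\log\E\Theta(G)\le F(z(\ff))-J^\tau(\ff)+\omega(2\eps)+o(1).
\end{equation}

We claim that $\|\ph_t^{f_0}-\ph_t^\sigma\|_1\to0$ for $t\le m$, uniformly over
$\sigma\in\mathcal C$. This is trivial for $t=0$. Suppose that it holds for
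some $t<m$. The function $T(f_0\ph_t^{f_0})$ is the average over $\mathcal C$
of $T(\one_{S_0}\ph_t^{f_0})$. By uniform integrability it is within $o(1)$ in
$L^1$ of the average of the functions $T(\one_{S_0}\ph_t^\sigma)$. These are
within $o(1)$ of each other by the definition of a cell, and the claim for
$t+1$ follows.

The claim and \eqref{gen} give $\rho(\La;f_0)\le3/\sqrt m+o(1)$. Letting
$m\to\infty$ slowly, we retain \eqref{up} and have $\rho(\La;f_0)\to0$. By
Lemma~\ref{l_repair},
\[
 n^{-1}\log\E e^{nF(z(G))}\le\Psi_F(\La)+\omega(\eps)+\omega(2\eps)+o(1).
\]
Now let $\eps\to0$.
\end{proof}

\subsection{The lower bound}\label{ss_low}

We need a version of Lemma~\ref{l_link} in which only a few vertices are
available.

\begin{lemma}\label{l_site}
For all $\eps,\delta>0$ there is a $c>0$ such that the following holds for
large $n$. Let $X$ and $Y$ be disjoint sets of at least $\eps n$ vertices. Let
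$W$ contain each vertex with probability at least $\delta$, independently of
the other vertices and of $G_{\La/2}$. Then $G_{\La/2}[W]$ contains an
$X$--$Y$ path with probability at least $1-e^{-cn}$.
\end{lemma}
\begin{proof}
For some constant $\beta>0$, every cut separating $X$ from $Y$ has weight at
least $2\beta n$ in $\La/2$. If $\alpha>0$ is small, then by uniform
integrability these cuts keep weight at least $\beta n$ when the edges at any
$\alpha n$ vertices are removed. Decrease $\alpha$ if necessary, and apply
Lemma~\ref{l_link} with a union bound over the removed set. Except with
exponentially small probability, no set of at most $\alpha n$ vertices
separates $X$ from $Y$ in $G_{\La/2}$. Menger's theorem then gives at least
$\alpha n$ disjoint $X$--$Y$ paths. At least $\alpha n/2$ of them have at most
$2/\alpha$ vertices. Each of these lies in $W$ independently, with probability
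at least $\delta^{2/\alpha}$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th_laplace}]
With probability $e^{-o(n)}$, the graph $H$ has no edge between $Z$ and $Z^c$.
In that case $z(G)$ and $z(G_\La)$ differ by $o(1)$. So it is enough to treat
$G_\La$.

Fix $\eps>0$, and choose admissible profiles $\ff$ for $\La$ as in
\eqref{nearopt}. They have $r$ fixed and bounded cost. Write the three sums in
\eqref{cost} as $J_1$, $J_2$ and $J_3$. Fix a small $\delta>0$, and let
$o_\delta(1)$ denote a quantity tending to $0$ when first $n\to\infty$ and then
$\delta\to0$. It suffices to show that an event $\mathcal E$ of the form
$\{\|z(G_\La)-z(\ff)\|_\infty\le o_\delta(1)\}$ satisfies
\begin{equation}\label{low}
 \Pr(\mathcal E)\ge\exp\bigl(-n(J(\ff)+o_\delta(1))\bigr).
\end{equation}

Step 1: a random partition.
Starting from $[n]$, repeatedly delete a vertex whose weight to the remaining
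vertices is less than $\delta$, and let $K$ be what is left. Then
$\la(i,K)\ge\delta$ for $i\in K$. The pairs meeting $K^c$ have total weight at
most $\delta n$. As $\La$ is well connected, $|K^c|=o_\delta(1)n$.

Independently, place each vertex $i$ in $S_j$ with probability
$(1-2r\delta)f_j(i)$, for $0\le j\le r$, and in each of the \emph{reserved}
sets $U_1,W_1,\dots,U_r,W_r$ with probability $\delta$. Then move
$U_j\setminus K$ into $W_j$. Call the resulting partition $\sigma$, and let $q$
be its law. Put $V_0=S_0$ and $V_j=S_j\cup U_j\cup W_j$ for $j\ge1$.

Colour each edge of $G_\La$ red or blue, independently and with equal
probability. For a sequence $\xi\to0$ decreasing slowly enough, let $D_\sigma$
be the event that no edge joins different sets $V_j$ and that, for each
$j\ge1$, both $G_\La[S_j]$ and the red graph on $U_j$ have at most $\xi n$
components. Given $\sigma$, these requirements are independent.

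Step 2: whp the partition $\sigma$ satisfies
\begin{equation}\label{Dsigma}
 \Pr(D_\sigma)\ge\exp\bigl(-n(J_2+J_3+o_\delta(1))\bigr).
\end{equation}
The total weight of the pairs joining different $V_j$ has mean at most
$n(J_2+O(\delta))$. Moving vertex $i$ changes it by at most $T1(i)\le\eta n$,
and $\sum_iT1(i)^2=o(n^2)$. By the bounded differences inequality, whp it is
within $o(n)$ of its mean.

Fix $j\ge1$. Call $i\in S_j$ \emph{exceptional} if $Tf_j(i)<\eta^{1/3}$ or
$\la(i,S_j)<(1-3r\delta)Tf_j(i)$. Since $J_3$ is bounded, the expected number
of vertices of the first kind is $o(n)$, as in \eqref{lowdeg}. The variable
$\la(i,S_j)$ has mean $(1-2r\delta)Tf_j(i)$ and variance at most
$\eta Tf_j(i)$. So by Chebyshev's inequality the expected number of other
exceptional vertices is also $o(n)$.

Every remaining $i\in S_j$ has $\la(i,S_j)\ge\sqrt\eta$ and, by the concavity
of $1-e^{-u}$,
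\[
 \ell(\la(i,S_j))\le\ell(Tf_j(i))-\log(1-3r\delta).
\]
The sum of $\ell(Tf_j(i))$ over those $i\in S_j$ with $Tf_j(i)\ge\eta^{1/3}$ is
a sum of independent terms of size $O(\log n)$. So whp it is at most
$n\int f_j\ell(Tf_j)+o(n)$. Lemma~\ref{l_few}(ii), with $R$ the exceptional
set, now accounts for the term $J_3$.

In the same way, whp $|U_j|\le2\delta n$ and
\begin{equation}\label{dom}
 \la(i,U_j)\ge\delta^2/2\quad\text{for all but $o(n)$ vertices }i\in K.
\end{equation}
By Lemma~\ref{l_few}(ii) for $\La/2$, the requirement on the red graph on $U_j$
has probability at least
$\exp(-2\delta n\,\ell(\delta^2/4)-o(n))=e^{-o_\delta(1)n}$. This proves
\eqref{Dsigma}.

Step 3: choose $\sigma$ with law $q$, and then $G_\La$ conditioned on
$D_\sigma$. (We may ignore those $\sigma$ with $\Pr(D_\sigma)=0$.) We show that
$\mathcal E$ holds whp.

The edges inside $V_0$ are unconditioned. Explore a component of $G_\La[V_0]$,
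revealing whether a vertex lies in $V_0$ when it is first reached. From $i$, a
new vertex $i'$ is added with probability at most
$f_0(i')(1-e^{-\la_{ii'}})\le1-e^{-f_0(i')\la_{ii'}}$, independently for
different $i'$. So the exploration is dominated by the branching process
thinned by $f_0$. Since $\ff$ is admissible, \eqref{tail} gives
$\E N_{\ge k}(G_\La[V_0])\le3n/\sqrt k$ for every $k$. Thus
$C_1(G_\La[V_0])=\op(n)$.

Now fix $j\ge1$, and reveal only $U_j$ and the red graph on it. Each other
vertex lies in $W_j$ independently, with probability at least $\delta$. The
blue edges inside $U_j\cup W_j$ are unconditioned. There are at most
$2^{\xi n}$ ways to divide the red components into two groups. By
Lemma~\ref{l_site} and \eqref{blocks}, whp some component of
$G_\La[U_j\cup W_j]$ contains a set $U_j^*$ consisting of all but $o(n)$
vertices of $U_j$.

By \eqref{dom} and uniform integrability, all but $o(n)$ vertices $i\in K$ have
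$\la(i,U_j^*)\ge\delta^2/4$. Reveal the rest of $\sigma$ and the graph
$G_\La[S_j]$. The edges between $S_j$ and $U_j$ are still unconditioned. A
component of $G_\La[S_j]$ containing $t$ of the vertices just described sends
no edge to $U_j^*$ with probability at most $e^{-t\delta^2/4}$. So the expected
number of these vertices of $S_j$ not connected to $U_j^*$ is at most
$\xi n\max_t te^{-t\delta^2/4}=o(n)$.

Hence, whp, one component contains all but $o_\delta(1)n$ vertices of $V_j$.
Also, whp $|V_j|/n=\int f_j+O(\delta)$. As no edge joins different $V_j$, the
event $\mathcal E$ holds whp.

Step 4: counting partitions.
The variable $\log q(\sigma)$ is a sum of $n$ independent terms of bounded
variance, with mean $n(J_1+o_\delta(1))$. Let $\Sigma$ be the set of partitions
that satisfy \eqref{Dsigma}, have at most $3r\delta n$ reserved vertices, and
satisfy both $q(\sigma)\le e^{n(J_1+o_\delta(1))}$ and
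$\Pr(\mathcal E\mid D_\sigma)\ge1/2$. We have shown that $q(\Sigma)\to1$, so
$|\Sigma|\ge e^{-n(J_1+o_\delta(1))}$. Therefore
\[
 \sum_{\sigma\in\Sigma}\Pr(\mathcal E\cap D_\sigma)\ge e^{-n(J(\ff)+o_\delta(1))}.
\]
A given coloured graph lies in $D_\sigma$ for at most $e^{o_\delta(1)n}$
partitions $\sigma\in\Sigma$. Indeed, there are $e^{o_\delta(1)n}$ choices for
the reserved sets. Once these are deleted, each of $S_1,\dots,S_r$ is a union
of at most $\xi n$ components, and so is specified by at most $\xi n$ vertices.
This proves \eqref{low}. Letting $\delta\to0$ and then $\eps\to0$ completes the
proof.
\end{proof}

\subsection{Identifying the rate function}

\begin{proof}[Proof of Theorem~\ref{th_ldp}]
Let $\ka_{A_n}$ be the step function on $[0,1]^2$ corresponding to $A_n$.
Averaging a profile for $\ka_{A_n}$ over the $n$ intervals does not increase
the first sum in \eqref{cost}. It preserves the other two sums, the value of
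$z$, and admissibility. So $\Psi_F(\ka_{A_n})=\Psi_F(A_n)$. Since $\Psi_F$ is
invariant under rearrangements, Theorem~\ref{th_laplace} and
Lemma~\ref{l_cont} give
\[
 n^{-1}\log\E e^{nF(z(G(A_n)))}\to\Psi_F(\ka)
\]
for every continuous $F$.

Let $I^*$ be the lower semicontinuous envelope of the function
$z\mapsto\inf\{J_\ka(\ff):\ff\text{ admissible},\ z(\ff)=z\}$. Then
$\Psi_F(\ka)=\sup(F-I^*)$. As $\Delta$ is compact, the equivalence of the
Laplace and large deviation principles~\cite[Theorem 1.2.3]{DE} gives the large
deviation principle with rate $I^*$. It remains to show that $I^*=I_\ka$.

From $u\le2\sinh(u/2)\le ue^{u/2}$ we have
\begin{equation}\label{GG}
 \Gamma_0(f)-\tfrac12\ip f{Tf}\le\Gamma(f)\le\Gamma_0(f).
\end{equation}
The integrands of $\Gamma_0(f)$ and $\Gamma(f)$ are both at least
$-\frac32Tf$. So the series in \eqref{rate} is well defined, and the log-sum
inequality shows that both functionals are countably subadditive. Also,
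$\Gamma_0$ is positively homogeneous.

Take any $b,m,f_1,f_2,\dots$ allowed in \eqref{rate}. Form the admissible
profile with $f_0=b$ whose other parts are $f_1,\dots,f_N$, the sum
$\sum_{j>N}f_j$, and $N$ copies of $m/N$. By \eqref{cost2} and \eqref{GG}, its
cost is at most the expression in \eqref{rate}. Its $z$-value tends to $z$ as
$N\to\infty$. Thus $I^*\le I_\ka$.

Conversely, suppose that $I^*(z)<\infty$. Take admissible profiles $\ff^{(n)}$
with $z(\ff^{(n)})\to z$ and $J_\ka(\ff^{(n)})\to I^*(z)$. List their parts
other than $f_0^{(n)}$ in decreasing order of integral, followed by zeros.
Along a subsequence, $f_0^{(n)}\to b$ and $f_j^{(n)}\to f_j$ in the weak-$*$
topology, for every $j\ge1$. Then $\int f_j=z_j$.

Weak-$*$ convergence $g_n\to g$ implies $Tg_n\to Tg$ in
$L^1$~\cite[Lemma 1.11]{cut}. So quadratic terms converge, and \eqref{sub}
shows that $\rho(\ka;b)=0$. Moreover,
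\[
 \int f\log(f/g)=\sup_{\psi\text{ bounded}}\int(f\psi+f-ge^\psi).
\]
Taking $g=1$, $g=Tf$ and $g=1-e^{-Tf}$ in turn, we see that $\int f\log f$,
$\Gamma_0(f)$ and $\Gamma(f)$ are lower semicontinuous under this convergence.

Fix $N$. By \eqref{GG} and subadditivity,
\[
 \sum_{j>N}\Gamma(f_j^{(n)})\ge\Gamma_0\Bigl(\sum_{j>N}f_j^{(n)}\Bigr)
 -\frac12\sum_{j>N}\ip{f_j^{(n)}}{Tf_j^{(n)}}.
\]
The function $\sum_{j>N}f_j^{(n)}(x)f_j^{(n)}(y)$ is bounded by $1$ and has
integral at most $1/N$. As $\ka$ is integrable, the last sum tends to $0$ as
$N\to\infty$, uniformly in $n$. Substitute this bound into \eqref{cost2}, and
let $n\to\infty$ and then $N\to\infty$. We find that $I^*(z)$ is at least the
expression in \eqref{rate} with $m=1-b-\sum_jf_j$. Hence $I^*=I_\ka$. The
statement about $C_1$ follows from the contraction principle.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M.~Aizenman and D.J.~Barsky,
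Sharpness of the phase transition in percolation models,
\emph{Comm. Math. Phys.} \textbf{108} (1987), 489--526.

\bibitem{AlBS} Y.~Alimohammadi, C.~Borgs and A.~Saberi,
Locality of random digraphs on expanders, arXiv:2103.09952.

\bibitem{ABS} N.~Alon, I.~Benjamini and A.~Stacey,
Percolation on finite graphs and isoperimetric inequalities,
\emph{Ann. Probab.} \textbf{32} (2004), 1727--1745.

\bibitem{AKLP} L.~Andreis, W.~K\"onig, H.~Langhammer and R.I.A.~Patterson,
A large-deviations principle for all the components in a sparse inhomogeneous
random graph, \emph{Probab. Theory Related Fields} \textbf{186} (2023),
521--620; arXiv:2111.13200.

\bibitem{AKP} L.~Andreis, W.~K\"onig and R.I.A.~Patterson,
A large-deviations principle for all the cluster sizes of a sparse
Erd\H os--R\'enyi graph,
\emph{Random Structures Algorithms} \textbf{59} (2021), 522--553.

\bibitem{BM} A.~Basak and S.~Mukherjee,
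Universality of the mean-field for the Potts model,
\emph{Probab. Theory Related Fields} \textbf{168} (2017), 557--600.

\bibitem{BCS} M.~Biskup, L.~Chayes and S.A.~Smith,
Large-deviations/thermodynamic approach to percolation on the complete graph,
\emph{Random Structures Algorithms} \textbf{31} (2007), 354--370.

\bibitem{kernels} B.~Bollob\'as, S.~Janson and O.~Riordan,
The phase transition in inhomogeneous random graphs,
\emph{Random Structures Algorithms} \textbf{31} (2007), 3--122.

\bibitem{cut} B.~Bollob\'as, S.~Janson and O.~Riordan,
The cut metric, random graphs, and branching processes,
arXiv:0901.2091 (version of February 2010).

\bibitem{CD} S.~Chatterjee and A.~Dembo,
Nonlinear large deviations, \emph{Adv. Math.} \textbf{299} (2016), 396--450.

\bibitem{CMW} M.~Christoph, P.~Morawski and Y.~Wigderson,
The critical probability for percolation on finite graphs, arXiv:2608.19145.

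\bibitem{DEKK} S.~Diskin, J.~Erde, M.~Kang and M.~Krivelevich,
Percolation through isoperimetry, arXiv:2308.10267.

\bibitem{DK} S.~Diskin and M.~Krivelevich,
Components, large and small, are as they should be I: supercritical percolation
on regular graphs of growing degree, arXiv:2408.04597.

\bibitem{DE} P.~Dupuis and R.S.~Ellis,
\emph{A Weak Convergence Approach to the Theory of Large Deviations},
Wiley, New York, 1997.

\bibitem{HST} I.~Hartarsky, F.~Severo and A.~Teixeira,
Weighted isoperimetry implies percolation, arXiv:2609.07768.

\bibitem{JLR} S.~Janson, T.~\L uczak and A.~Ruci\'nski,
\emph{Random Graphs}, Wiley, New York, 2000.

\bibitem{McD} C.~McDiarmid,
General percolation and random graphs,
\emph{Adv. in Appl. Probab.} \textbf{13} (1981), 40--60.

\bibitem{OC} N.~O'Connell,
Some large deviation results for sparse random graphs,
\emph{Probab. Theory Related Fields} \textbf{110} (1998), 277--285.

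\bibitem{Puh} A.A.~Puhalskii,
Stochastic processes in random graphs,
\emph{Ann. Probab.} \textbf{33} (2005), 337--412.

\end{thebibliography}
\end{document}
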